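# Divergent Staggered Response and Magnetic Order at Arbitrarily Weak Doping in a Random Alternating Quantum Spin Chain

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the $S=1/2$ Heisenberg chain used to model (CH$_3$)$_2$CHNH$_3$Cu(Cl$_x$Br$_{1-x}$)$_3$. Weak antiferromagnetic bonds $J$ alternate with strong bonds, which are ferromagnetic ($-J_F$) with probability $p$ and antiferromagnetic ($J_A>J$) otherwise. We prove that the uniform staggered susceptibility is at least $T^{-1+2\alpha+o(1)}$, with $\alpha<\ln[1/(1-p)]/\ln(J_A/J)$, for every $J_F$ outside a discrete set. For every $J_F$, the same bound holds at all but finitely many wave numbers, and the uniform susceptibility is at least $T^{-1+\alpha+o(1)}$. At $J_A=2J$ the two bounds diverge for $0<p\le0.29$ and $0<p\le1/2$, respectively. In the second range, an arbitrarily weak interchain coupling of mean-field range produces magnetic order. There is therefore no lower critical concentration.

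## I. Introduction

Doping can turn a gapped quantum magnet into an ordered one [1,2]. Impurities release local moments from the singlet ground state, and weak couplings between chains align them. The outcome is less clear when the dopant changes the sign of a bond, since every ferromagnetic (F) bond reverses the phase of the antiferromagnetic (AF) pattern.

The mixed compound (CH$_3$)$_2$CHNH$_3$Cu(Cl$_x$Br$_{1-x}$)$_3$ is of this kind. Both end members are gapped, yet Manaka et al. found a magnetic transition for $0.44<x<0.87$ [3].

Nakamura simulated a single random chain and concluded that the uniform AF order is critical at intermediate concentration [4]. His uniform staggered susceptibility diverged for $0.2<p<0.63$ and appeared finite at $p=0.1$ and $0.2$. From the relaxation of the magnetization he placed the lower boundary between $p=0.04$ and $0.1$, noting that this estimate was limited by resolution. The ordering of coupled chains was inferred rather than calculated.

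Here we prove power-law lower bounds on the susceptibilities, with explicit exponents, and show that the lower boundary is $p=0$. We also derive the ordering of coupled chains in the mean-field limit. No assumption is made about the phase of the random chain. The bound at the staggered wave number carries a genericity condition on $J_F$, and our ranges do not reach the upper end of the simulated window.

Section II defines the model. Section III develops the loop method. Section IV states and proves the results, and Sec. V concludes.

## II. Model

The Hamiltonian of an open chain of $N$ cells is

$$
H=\sum_{k=0}^{N-1}K_k\,\mathbf S_{2k}\cdot\mathbf S_{2k+1}+J\sum_{k=0}^{N-2}\mathbf S_{2k+1}\cdot\mathbf S_{2k+2}. \tag{1}
$$

Each cell is independently an F cell ($K_k=-J_F$) with probability $p$, or an A cell ($K_k=J_A$). We assume $0<p<1$, $J_F>0$ and $J_A>J>0$. Reference [4] takes $J_F=J_A=2J$ and $p=x^2$. A *run* is a sequence of consecutive A cells.

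With $M_q=\sum_je^{iqj}S^z_j$, $\beta=1/T$, and a bar for the disorder average, put

$$
\chi(q,T)=\liminf_{N\to\infty}\frac1{2N}\,\overline{\int_0^\beta d\tau\,\langle M_q(\tau)M_q^\dagger\rangle}. \tag{2}
$$

The uniform staggered susceptibility is $\chi(\pi,T)$.

The closest earlier analysis is Hida's [5]. Using the density matrix renormalization group, he found a Griffiths singularity and traced it to long runs embedded in a Haldane background. His interchain mean-field calculation favored $\uparrow\uparrow\downarrow\downarrow$ order, with a much weaker $\uparrow\downarrow\uparrow\downarrow$ component. Further simulations were reported in Ref. [6], and related chains have been treated by the strong-disorder renormalization group [7,8]. These works are numerical or rest on approximations.

We borrow Hida's idea that rare runs act as weak links, and the familiar idea that sublattice imbalance produces moments [9,10]. What has to be proved is that runs act as weak links in arbitrary surroundings, and that the moments they isolate couple to the staggered field.

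## III. Method

Positive constants $c,C$ may depend on the couplings and on $p$, but not on lengths or on $T$. Distances are measured in cells and times in units of $1/J$.

### A. Loop representation

Choose signs $\epsilon_j=\pm1$ that change across AF bonds and are preserved across F bonds. We use the representation of Refs. [11–13]. On each bond $b$, of strength $|J_b|$, place Poisson *marks* of rate $|J_b|/2$ on the time circle of length $\beta$. A mark is a double bar on an AF bond and a cross on an F bond. The marks join the vertical segments into loops, and a configuration is weighted by $2^{\#\text{loops}}$. We write $P$ and $E$ for the resulting probability and expectation.

Loops run upward on sites with $\epsilon_j=1$ and downward on the others. Each loop $\ell$ carries an independent sign $s_\ell$, and $S_j^z=\epsilon_js_\ell/2$ along it. Let $t_j(\ell)$ be the time that $\ell$ spends on site $j$, and set

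$$
X_\ell(q)=\sum_j\epsilon_je^{iqj}t_j(\ell).
$$

Then $X_\ell(0)/\beta$ is the winding number of $\ell$, and

$$
\chi(q,T)=\liminf_{N\to\infty}\frac{1}{8\beta N}\,\overline{E\sum_\ell|X_\ell(q)|^2}. \tag{3}
$$

For $q=0$ or $\pi$, a field $-hM_q$ changes the partition function by the factor

$$
Z(h)/Z(0)=E\prod_\ell\cosh[hX_\ell(q)/2]. \tag{4}
$$

Because the loops are oriented, inserting a mark either splits one loop or merges two. Given all other marks, its conditional intensity is $|J_b|$ in the first case and $|J_b|/4$ in the second. The expectation of a sum over marks equals the integral of this intensity times the summand, evaluated after insertion (the Mecke formula).

### B. Comparison inside a run

Draw each cell of a run as a vertical *line*. A bar on the strong bond is a *break* in that line, and a bar on a weak bond is a *bridge* between neighboring lines. Paths along lines and bridges are called open. The loops are the boundaries of open clusters. A *dual path* is a curve that meets no open path, so no loop crosses it.

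This is the quantum random-cluster model with cluster weight 4, break rate $J_A/4$ and bridge rate $J$. We use one theorem about it, due to Duminil-Copin, Li and Manolescu (Sec. 1.3 of Ref. [14]):

> For $J<J_A$ the free and wired infinite-volume measures coincide. In this measure $\phi$, connection probabilities decay exponentially with distance.

In the wired measure of a region, all clusters touching the boundary count as one. We also use the standard positive-correlation (FKG) and boundary-comparison inequalities [15].

**Lemma 1.** *Whatever the rest of the chain is, and whatever marks are fixed outside a region of a run, the configuration inside is stochastically dominated by the wired measure.*

*Proof.* In the wired measure a bridge has intensity $J/4$ if it joins two clusters, and $J$ otherwise. A break has intensity $J_A$ if it splits a cluster, and $J_A/4$ otherwise.

If a bridge joins two clusters, or a break separates them, one of the two avoids the boundary. Its loops then close inside the region, and the true intensity equals the wired one. In every other case the wired intensity takes the extreme value that favors connection. The wired intensities are monotone in the configuration, so the Holley–Preston criterion [16] applies. ∎

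Lemma 1 permits an exploration coupling of disagreement-percolation type [17]. Consider two systems that differ only beyond one end of a run. Reveal the clusters attached to that end in a wired configuration $\bar\omega$. Reveal the same places in both systems, keeping each below $\bar\omega$.

If the clusters stop inside the run, their boundary is a dual path common to both systems. The loop weight factorizes across it, so the conditional laws on its other side coincide. To make the exploration literal, discretize time, reveal one bond at a time, and let the mesh tend to zero.

### C. Counting turns

A double bar consists of two U-turns, which we call its *sides*.

**Lemma 2.** *Let $\gamma$ be the loop through a fixed point, and let $t_j$ be its expected time on site $j$ within a time set $I$. The expected number of sides of $\gamma$ on the AF bond $b=(j,j+1)$ within $I$ is*

$$
\tfrac12J_b\,(t_j+t_{j+1}). \tag{5}
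$$

*Proof.* Insert a bar at time $t$. If exactly one of $(j,t)$ and $(j+1,t)$ lies on $\gamma$, the intensity is $J_b/4$ and both sides join $\gamma$. If both lie on $\gamma$, the intensity is $J_b$ and exactly one side stays on $\gamma$. Each point on $\gamma$ thus contributes $J_b/2$. ∎

Inside a run, loops are simple planar curves. All sides on strong bonds turn by $\pi$ in one sense, and all sides on weak bonds turn by $\pi$ in the other. Since $J_A>J$, Eq. (5) gives a long curve a net mean turning, whereas a simple arc in a convex region has bounded turning. This argument is a relative of the parafermionic winding identities of Ref. [18]. Its operator counterpart is the commutator of $H$ with the Yangian charge [19].

**Lemma 3.** *There is $r_0$ with the following property. In any region of a run, under any boundary condition, a given unit square is joined to distance $l$ by an open path staying $r_0$ away from the boundary with probability at most $Ce^{-cl}$.*

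An open end of the chain need not count as boundary, since it is a longer run conditioned to have no bridge on one bond.

*Proof.* Let $R_u$ denote the square of half-side $u$ about a given point. We first show that loops are small, and then that open clusters are.

*Loops.* Condition on the marks outside $R_m$ and on its boundary bonds. Let $\gamma$ contain a given strand entering $R_m$, and let $\tau_u$ be its expected time in $R_u$. The set $\gamma\cap R_u$ consists of simple arcs of bounded turning. By Eq. (5), $(J_A-J)\tau_u$ is at most $C$ times the expected number of crossings of $\partial R_u$.

Average over $u\in[i,i+1)$, using Eq. (5) for crossings of the vertical edges. This gives $\tau_i\le C(\tau_{i+1}-\tau_{i-1})$. Iteration yields $\tau_3\le Cm^2e^{-cm}$.

On average $O(m)$ strands enter $R_m$. A loop meeting $R_1$ either has a side in $R_2$ or spends unit time there. Hence

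$$
P(\text{a loop joins }R_1\text{ to }\partial R_m)\le Ce^{-cm}. \tag{6}
$$

*Clusters.* In the wired square $R_{3m}$, suppose a cluster joins $R_m$ to $\partial R_{2m}$. Let $j\le m$ be its distance from the center, and fix $k$.

The probability that this happens with $j\le k$ tends to zero as $m\to\infty$, because the wired infinite-volume measure has no infinite cluster. If $j>k$, the boundary loop at the closest point of the cluster surrounds either the center or the cluster. Its diameter is then at least $j$. By Eq. (6), the total probability of this case is at most $Ce^{-ck}$.

The crossing probability therefore tends to zero with $m$. By Lemma 1 the same holds conditionally on everything outside $R_{3m}$. Fix $m$ large. An open path of extent $l$ produces such crossings in order $l$ disjoint squares along a chain of blocks, and the Peierls count of these chains gives the claim. ∎

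## IV. Results

Define the decay rate of the pure dimerized chain, and the associated exponent, by

$$
\kappa=\liminf_{k\to\infty}-\frac1k\ln\phi\big[(0,0)\text{ is joined to line }k\big],\qquad
\alpha=\frac1\kappa\ln\frac1{1-p}. \tag{7}
$$

**Theorem.** *One has $\kappa>\ln(J_A/J)$. As $T\to0$:*

1. *For every $J_F>0$, $\chi(0,T)\ge T^{-1+\alpha+o(1)}$.*
2. *For every $J_F>0$ and all but finitely many $q\in(-\pi,\pi]$, $\chi(q,T)\ge T^{-1+2\alpha+o(1)}$.*
3. *For all $J_F$ outside a set with no accumulation point in $[0,\infty)$, which depends only on $J$ and $J_A$, $\chi(\pi,T)\ge T^{-1+2\alpha+o(1)}$.*

### A. Decay across a run

We first bound $\kappa$. Work in $\phi$, and let $\gamma$ be the loop through a point of cell 0. Let $a_k$ and $c_k$ be its expected total times on the left and right sites of cell $k$. Put $U_k=\sum_{i\ge k}(a_i+c_i)$. These quantities are summable, by the theorem quoted in Sec. III B.

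For $k\ge0$, the part of $\gamma$ to the right of the weak bond between cells $k$ and $k+1$ consists of simple arcs in a half-plane. Each has total turning $\pm\pi$, and its two ends together supply one weak U-turn. On each arc, strong sides therefore outnumber interior weak sides by 0 or 2. This excess is at most the number of ends. By Eq. (5),

$$
\tfrac12J_AU_{k+1}-\tfrac12J(U_{k+1}-a_{k+1})\le\tfrac12J(c_k+a_{k+1}),
$$

that is,

$$
(J_A-J)\,U_{k+1}\le Jc_k. \tag{8}
$$

Since $U_k=a_k+c_k+U_{k+1}$, this already gives $U_k\ge(J_A/J)U_{k+1}$.

To make the inequality strict we bound $a_k$ from below. Each strong side of $\gamma$ in cell $k$ ends a mark-free interval of $\gamma$ on the left site. The expected number of such intervals is thus at least $J_Ac_k/4$.

An interval shorter than $\eta$ is bounded by two nearby bars. After both are deleted, $\gamma$ still passes through one of their endpoints. The Mecke formula therefore bounds the expected number of short intervals by $C\eta(c_{k-1}+a_k+c_k)$. Hence

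$$
a_k\ge\tfrac14\eta J_Ac_k-C\eta^2(c_{k-1}+a_k+c_k),\qquad k\ge1. \tag{9}
$$

Put $w_k=\min(s^k,L)$ with $1<s\le2J_A/J$, and write $[a]=\sum_{k\ge1}w_ka_k$. For small $\eta$, Eq. (9) gives $[a]\ge\varepsilon[c]-C$, with $0<\varepsilon<1$ independent of $s$ and $L$. Together with Eq. (8),

$$
[U]\ge s_0\sum_{k\ge1}w_kU_{k+1}-C\ge\frac{s_0}{s}[U]-C,\qquad s_0=1+(1+\varepsilon)\frac{J_A-J}{J}.
$$

Letting $L\to\infty$ shows that $U_k\le Cs^{-k}$ for every $s<s_0$.

If $(0,0)$ is joined to line $k$, the outer boundary of its cluster passes through some cell $-i\le0$ at time 0 and reaches line $k$. By Eq. (5), this has probability at most $\sum_{i\ge0}Cs^{-k-i}$. Thus $\kappa\ge\ln s_0>\ln(J_A/J)$.

The next statement shows that the rate $\kappa$ survives arbitrary surroundings.

**Proposition 1.** *Let $\kappa'<\kappa$ and $\beta\ge n^2$. In the wired measure, and hence in any chain, a run of $n$ cells is crossed from end to end by an open path with probability at most $C\beta e^{-\kappa'n}$.*

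*Proof.* Let $m=\lceil\varepsilon n\rceil$. A crossing contains a path between lines $m$ and $n-m$ that starts in one of $\lceil\beta\rceil$ unit time intervals. Fix the interval. By Lemma 3, for large $M$ the probability that this path travels a time $Mn$ is at most $e^{-\kappa n}$.

Otherwise the path stays in a rectangle $R$ of height $2Mn$. Call this event $\mathcal A$. Given the configuration in $R$, Lemma 3 shows that the surrounding frame of width $m$ contains a dual circuit with probability at least $1/2$, for large $n$. Inside the outermost such circuit the measure is free, and so it is dominated by $\phi$. Therefore $P(\mathcal A)\le2\phi(\mathcal A)$.

By the FKG inequality, replacing the starting interval by a point costs a constant factor. So $\phi(\mathcal A)\le Ce^{-(\kappa-\varepsilon)(n-2m)}$. Take $\varepsilon$ small. ∎

### B. The uniform susceptibility

Fix $\kappa''<\kappa'<\kappa$ and set

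$$
n=\lceil(\ln\beta)/\kappa''\rceil. \tag{10}
$$

The crossing probability in Proposition 1 is then exponentially small in $n$. An uncrossed run contains a dual circuit that winds around the time circle.

Divide the chain into blocks of $n$ cells, and call a block a *wall* if it has no F cell. This has probability $(1-p)^n$. The parity of the number of F cells in any other block is asymptotically unbiased. So, with probability tending to $1/2$, an odd number of F cells lies between a given wall and the next.

Suppose that number is odd and both walls contain dual circuits. At time 0 the circuits pass only between cells. Each A cell contributes 0 to $\sum_j\epsilon_j$, while successive F cells contribute $+2$ and $-2$ alternately. Hence $\sum_j\epsilon_j=\pm2$ between the circuits.

This sum is the total winding number of the loops confined there. At least one of them has $|X_\ell(0)|\ge\beta$. Fixing one circuit in each wall makes these regions disjoint. The mean number of such loops per site is therefore

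$$
\rho_0\ge c(1-p)^n/n. \tag{11}
$$

Equation (3) gives $\chi(0,T)\ge\beta\rho_0/4$. Letting $\kappa''\uparrow\kappa$ proves part 1.

### C. Excitation gap and moment of an isolated core

For $q\ne0$ we must know how a moment is distributed in space. A *core* is a finite string of cells that begins and ends with F and contains an odd number of F cells. Its two end sites have the same sign, which we take to be $\epsilon=1$. Let $G_n$ be the open chain formed by a core with a run of $n$ cells on each side.

**Proposition 2.** *Fix a core and $K<\infty$. The following hold uniformly for $0\le J_F\le K$ and large $n$. The lowest $S=1$ multiplet of $G_n$ is nondegenerate and lies at least $c$ below all other $S=1$ levels. In its $S^z=1$ state, the moments $m_j^{(n)}=\langle S_j^z\rangle$ satisfy*

$$
|m_j^{(n)}|\le Ce^{-c|j|},\qquad |m_j^{(n+1)}-m_j^{(n)}|\le Ce^{-cn}, \tag{12}
$$

*and $m_j^{(n)}\ge c$ on the two end sites of the core.*

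*Proof.* The idea is that the past and the future are frequently separated by a curve which only two strands cross.

*Step 1: sections.* Call a unit time window *blocked* if it has one bar on each weak bond inside the core, and no other mark on the core or on the two bonds attaching it. All conditional intensities are bounded above, and those of weak bars are bounded below. We can therefore sample windows using independent coins of fixed positive bias: on heads, the window receives a uniformly distributed blocked pattern.

Let $\bar\omega$ be the configuration on the two runs that is wired along the core, and along the top and bottom if time is not periodic. It is independent of the coins. Number the lines outward from the core and fix a large $r$. Call a window *good* if its coin shows heads and, on both sides:

- each of the first $r$ lines has a break and no bridge in the window;
- for every $j>r$, the segment of line $j$ in the window is not joined to distance $j/2$.

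Consider only windows at least $n$ away from the top and bottom. No cluster touching the core, top or bottom crosses a good window, so dual paths lead from it to both ends of $G_n$. Continued through the gaps of the bars in the core, they form a *section*. This is a curve across the whole chain that is crossed by only two strands, both directed upward.

By Lemma 3 and the FKG inequality, a window is good with probability at least $c$. Its second condition first fails at line $j$ with probability at most $Ce^{-cj}$.

Test windows successively. After a failure at line $j$, skip $3j$ windows; count other failures as $j=r$. The squares examined later then stay $r_0$ away from those already examined, so both bounds also hold conditionally. The waiting time is a geometric sum of steps with exponential tails. In a time span $t$,

$$
P(\text{no good window})\le Ce^{-c(t-2n)}. \tag{13}
$$

*Step 2: the gap.* Consider valence-bond states in which every site with $\epsilon=-1$ forms a singlet with a site with $\epsilon=1$, and the two remaining spins are up. They span the space $S=S^z=1$. To see this, add two sites with $\epsilon=-1$, expand a total singlet in bipartite valence bonds, and project the added spins on $\downarrow\downarrow$.

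With the Marshall sign convention, $W(v,v')=\langle v'|e^{-tH}|v\rangle$ is the partition function of the loop model on $[0,t]$ with these pairings at the bottom and top. Closed loops have weight 2, and the two open lines have weight 1. The intensity bounds and Lemma 1 are unchanged.

Couple the systems with bottom states $v$ and $u$ and the same top state $v'$. First reveal the clusters of $\bar\omega$ touching the bottom. Then reveal the core upward, one window at a time:

- On heads, give both systems the same blocked pattern.
- On tails, also reveal the clusters of $\bar\omega$ that touch the first line of either run in that window.

Stop at the first heads window for which no revealed cluster touches the top, or touches those lines above the window. This happens no later than a good window. The revealed region is then bounded by a common section. The two strands crossing it are the open lines, so the laws above it coincide.

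Changing the top state from $v'$ to $u'$ multiplies the weight of a configuration by a factor at most $C_n$. When a section exists, this factor depends only on the marks above it. Equation (13) gives

$$
\left|\frac{W(v,u')}{W(v,v')}-\frac{W(u,u')}{W(u,v')}\right|\le C_ne^{-ct}, \tag{14}
$$

with $c$ independent of $n$. If $E_0\le E_1$ are the two lowest levels in this space, every $2\times2$ minor of $W$ is thus at most $C_ne^{-ct-2E_0t}$. Letting $t\to\infty$ gives $E_1-E_0\ge c$.

*Step 3: the moments.* Take periodic time with $\beta\ge n^2$. Except with probability $Ce^{-c\beta}$, there is a section. The winding loops are then the one or two loops through its two strands. Consequently $|S^z|\le1$, and $S^z=1$ with conditional probability at least $1/4$.

Multiplets with $S\ge2$ therefore have negligible weight. By Step 2, so do excited triplets, since their number is only $e^{O(n)}$. It follows that

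$$
m_j^{(n)}=\tfrac12\epsilon_j\,P\big[(j,0)\text{ lies on a winding loop}\ \big|\ S^z=1\big]+O(e^{-c\beta}). \tag{15}
$$

Winding loops visit the core when a section exists. Lemma 3, with $\beta\to\infty$, then gives the first bound in Eq. (12). A good window contains time 0 with probability at least $c$, which gives the lower bound at the end sites.

Finally, set $\beta=n^2$ and couple $G_n$ with $G_{n+1}$ by exploring inward from both ends. By Proposition 1, their loops touching the core coincide except with probability $Cn^2e^{-\kappa'n}$. Equation (15) gives the second bound in Eq. (12). ∎

### D. Uniform staggered moment

Let $m_j=\lim_nm_j^{(n)}$, and define the form factor

$$
f(q)=\sum_je^{iqj}m_j. \tag{16}
$$

By Eq. (12), $f$ is analytic in $q$, and $f(0)=1$. Already for a single F cell, it therefore has only finitely many zeros in $(-\pi,\pi]$.

One of these zeros is $q=\pi$. Reflection reverses $M_\pi$, so every reflection-symmetric core has $f(\pi)=0$. An isolated F bond carries no uniform staggered moment. We turn to the shortest asymmetric core, FAFF, placed on sites $0,\dots,7$.

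**Proposition 3.** *For the core FAFF, $f(\pi)$ is analytic in $J_F$ on a neighborhood of $[0,\infty)$ and is not identically zero.*

*Proof.* The coupling $J_F$ multiplies a bounded operator that conserves total spin. By Proposition 2 and analytic perturbation theory, the $m_j^{(n)}$ extend to uniformly bounded analytic functions on a complex neighborhood of $[0,K]$ that is independent of $n$ and $j$.

By the two-constants theorem, both bounds in Eq. (12) persist, with a smaller $c$, on a smaller neighborhood. So $\sum_j(-1)^jm_j^{(n)}$ converges uniformly there, together with its derivative. It remains to evaluate that derivative at $J_F=0$.

At $J_F=0$ the chain falls into four pieces:

- a left piece ending at site 0;
- sites 1–4, with couplings $J,J_A,J$;
- the pair 5–6, with coupling $J$;
- a right piece starting at site 7.

By the Lieb–Mattis theorem [9], the outer pieces are doublets and the inner ones are singlets. The moments on sites 0 and 7 have a common value $\mu\ge c$.

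To first order in $J_F$, the staggered moment changes only through the fields $J_F\mu$ acting on sites 1 and 6. All other terms contain the vanishing spin expectation of a singlet.

The pair 5–6 responds with staggered moment $J_F\mu/J$. The four-site piece responds with $-\tfrac14J_F\mu\sum_{j=1}^4t_j$, where $t_j$ refers to the loop through site 1 at zero temperature. That loop is a simple closed curve touching the left edge, so it has exactly two more weak sides than strong sides. Equation (5) gives

$$
\tfrac12J(t_1+t_2+t_3+t_4)-\tfrac12J_A(t_2+t_3)=2.
$$

Adding the two responses,

$$
\left.\frac{\partial f(\pi)}{\partial J_F}\right|_{J_F=0}=-\frac{\mu J_A}{4J}\,(t_2+t_3)<0. \tag{17}
$$

∎

The zeros of this function form the exceptional set in part 3 of the Theorem.

### E. The staggered susceptibility

Fix $q$ and a core with $f(q)\ne0$, and take $n$ from Eq. (10). In $G_n$, let $\Xi$ be the sum of $X_\ell(q)$ over the winding loops that touch the core. Equations (12) and (15) give

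$$
E[\,\Xi\mid S^z=1\,]=2\beta\,[f(q)+o(1)].
$$

Also $|\Xi|\le Cn\beta$, $P(S^z=1)\ge1/5$, and at most two loops contribute when a section exists. With probability at least $c/n$, some loop touching the core therefore has

$$
|X_\ell(q)|\ge\tfrac12|f(q)|\,\beta. \tag{18}
$$

Now embed $G_n$ in the random chain, and couple the embedded and isolated systems by exploring inward through both runs. By Proposition 1, the loops touching the core coincide except with probability $Ce^{-(\kappa'-\kappa'')n}$. This is much smaller than $1/n$. So a loop satisfying Eq. (18) exists inside the embedded copy with probability at least $c/n$.

Divide the chain into blocks as long as $G_n$. Each is a copy of $G_n$ with probability $c(1-p)^{2n}$. The mean number of loops per site satisfying Eq. (18) is thus

$$
\rho_q\ge c(1-p)^{2n}/n^2. \tag{19}
$$

Every term in Eq. (3) is nonnegative, so $\chi(q,T)\ge c\beta\rho_q$. Let $\kappa''\uparrow\kappa$. The core F gives part 2, and the core FAFF gives part 3. The Theorem is proved. ∎

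### F. Phase diagram

Take two groups, I and II, of $\mathcal N$ chains each, with independent disorder. Couple them by

$$
H_\perp=\frac\lambda{\mathcal N}\sum_{a\in\mathrm I,\,b\in\mathrm{II}}\sum_j\mathbf S_{a,j}\cdot\mathbf S_{b,j},\qquad 0<\lambda\le J. \tag{20}
$$

Let $\mathbf m_j^{\rm I}$ and $\mathbf m_j^{\rm II}$ be the averages of the spin at site $j$ over each group. The order parameter is

$$
\mathcal O=-\frac1{2N}\sum_j\overline{\langle\mathbf m_j^{\rm I}\cdot\mathbf m_j^{\rm II}\rangle}.
$$

A positive lower bound on $\mathcal O$ as $\mathcal N\to\infty$ means that the two groups have macroscopic, opposed moments.

**Corollary.** *Let $\alpha<\alpha'<1$. For $0<T\le c\lambda^{1/(1-\alpha')}$, $\mathcal O$ is bounded below by a positive number, uniformly in $\mathcal N$ and in large $N$.*

*Suppose instead that only the $q=\pi$ Fourier component of Eq. (20) is kept, that $J_F$ is not exceptional, and that $2\alpha<\alpha'<1$. Then the same conclusion holds with $\mathbf m_j$ replaced by the uniform staggered magnetization per site.*

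*Proof.* The averaged free energy per site, $F(\lambda)$, is concave, and $F'(\lambda)=-\mathcal O/2$. Hence $\lambda\mathcal O/2\ge F(0)-F(\lambda)$.

As a trial state, put the two groups in single-chain Gibbs states with fields $\pm he^{iqj}$, where $q=0$ or $\pi$. Let $F_1(h)$ be the single-chain free energy and $u$ the mean moment along the field. The variational principle gives

$$
F(\lambda)\le F_1(h)+hu-\frac\lambda2u^2\le F_1(h)+\frac{h^2}{2\lambda}.
$$

Set $h=T$. Equation (4) and Jensen's inequality give $F_1(0)-F_1(T)\ge cT\rho_q$. Since $F(0)=F_1(0)$,

$$
\frac\lambda2\,\mathcal O\ge cT\rho_q-\frac{T^2}{2\lambda}. \tag{21}
$$

By Eq. (11) or (19), $\rho_q\ge T^{\alpha'}$ at low temperature. The right side is then positive in the stated range. ∎

At $J_A=2J$ we have $\kappa>\ln2$. Thus $\alpha<1$ for $p\le1/2$, and $2\alpha<1$ for $p\le1-2^{-1/2}\approx0.29$. The generalized staggered susceptibility of Ref. [4] is given by Eq. (3) with $X_\ell$ replaced by the length of $\ell$, so it is at least $\chi(0,T)$.

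| Property at $J_A=2J$ | Simulation [4] | Proved here |
|---|---|---|
| Uniform staggered susceptibility diverges | $0.2<p<0.63$ | $0<p\le0.29$, generic $J_F$ |
| Generalized staggered susceptibility diverges | $0.1\le p<0.63$ | $0<p\le1/2$, every $J_F$ |
| Order at arbitrarily weak interchain coupling | inferred | $0<p\le1/2$, every $J_F$, mean-field coupling |

Any other concentration is covered when the alternation is strong enough. The staggered bound diverges as soon as $J_A/J\ge(1-p)^{-2}$.

## V. Conclusions

The divergence of the uniform staggered susceptibility, previously a numerical observation, is proved here for generic ferromagnetic coupling and extends to arbitrarily small $p$. Order under weak mean-field interchain coupling is proved from $p=0^+$ up to and including the fully random point $p=1/2$.

The proof also identifies a source of the staggered response. An isolated F bond has no uniform staggered moment, and the shortest core that has one needs three F bonds. This suggests why the divergence was hard to resolve at small $p$. Since the susceptibility diverges at all but finitely many wave numbers, its divergence at $q=\pi$ does not by itself select uniform AF order. This supports the caution expressed by Hida [5].

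Three limitations remain.

1. We cannot exclude that the particular value $J_F=2J$ is exceptional. At that value, parts 1 and 2 of the Theorem and the first statement of the Corollary hold without qualification. Part 3 holds for all other $J_F$ sufficiently close to it.
2. The upper ends of our ranges are sufficient conditions rather than phase boundaries. Hida's numerical decay rate for the gap of a run corresponds to a factor of about 0.3 per cell [5]. If that factor equals $e^{-\kappa}$, the two ranges extend to about $p=0.45$ and $p=0.7$. We have not proved this.
3. We do not determine the spatial decay of correlations, or the order selected by short-range interchain couplings.
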